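\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gr}{\operatorname{G}}
\newcommand{\nng}[2]{\operatorname{G}_{#1}^{\ge0}(\R^{#2})}
\newcommand{\GP}[1]{\operatorname{P}_Z(#1)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Grassmann polytopes of corank one are contractible: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grassmann polytopes, and amplituhedra among them, are images of closed positroid cells under linear maps. Blagojevi\'c, Galashin, Pali\'c \& Ziegler proved that they are contractible when the kernel of the map is a line. Their proof combines theorems of Smale, Whitehead and Rietsch \& Williams with the triangulation of semi-algebraic sets. We give a short proof that uses none of these results. In Pl\"ucker coordinates the fibers of the map are convex, and a weighted average yields a homotopy inverse. The same two observations show that closed positroid cells are contractible.
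\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Introduction}
Fix integers $n\ge k\ge1$. A vector $\omega\in\bigwedge^k\R^n$ has coordinates $\omega_I$, indexed by the $k$-subsets $I$ of $\{1,\dots,n\}$, and its \emph{support} is $\{I:\omega_I\ne0\}$. It is \emph{decomposable} if $\omega=v_1\wedge\dots\wedge v_k\neq0$. In that case we write $[\omega]$ for the span of $v_1,\dots,v_k$, a point of the Grassmannian $\gr_k(\R^n)$.

\begin{definition}[Postnikov {\cite[Sec.\,3]{Postnikov}}]
The \emph{totally nonnegative Grassmannian} $\nng{k}{n}$ is the set of decomposable vectors in the simplex
\[
\Delta=\Big\{\omega : \omega_I\ge0\text{ for all }I,\ \sum\nolimits_I\omega_I=1\Big\}.
\]
It is embedded in $\gr_k(\R^n)$ by $\omega\mapsto[\omega]$. A \emph{positroid cell} is a nonempty set $e$ consisting of all points of $\nng{k}{n}$ with a given support $M$. We denote by $\Delta_M$ the face of $\Delta$ on which the support is contained in $M$.
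\end{definition}

Call a subset of a Euclidean space a \emph{neighborhood retract} if it is a retract of an open set. We take two standard facts from the literature.
\begin{enumerate}
\item[(F1)] The closure $\bar e$ of a positroid cell with support $M$ is the set of decomposable vectors in $\Delta_M$; see \cite[Sec.\,17]{Postnikov}, or \cite[Sec.\,6]{ARW} for the formulation by supports.
\item[(F2)] The closure $\bar e$ is a compact neighborhood retract in $\bigwedge^k\R^n$. Indeed, the positroid cells form a finite CW complex \cite[Thm.\,5.4]{PSW}, of which $\bar e$ is a subcomplex, and every finite CW complex embedded in a Euclidean space is a neighborhood retract \cite[Prop.\,A.4, Thm.\,A.7]{Hatcher}.
\end{enumerate}

\begin{definition}
Let $m\ge0$ and $n\ge k+m$, and let $Z\colon\R^n\to\R^{k+m}$ be a linear map of full rank. The map
\[
\widetilde Z\colon\nng{k}{n}\longrightarrow\gr_k(\R^{k+m}),\qquad \omega\longmapsto Z([\omega]),
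\]
is \emph{well defined} if $Z([\omega])$ always has dimension $k$. The image $\GP{e}=\widetilde Z(\bar e)$ of a closed positroid cell is then a \emph{Grassmann polytope}. It is an \emph{amplituhedron} if $\bar e=\nng{k}{n}$ and the maximal minors of $Z$ are positive.
\end{definition}

Amplituhedra go back to the work of Arkani-Hamed \& Trnka \cite{AHT} on scattering amplitudes. Lam \cite{Lam} defined Grassmann polytopes and conjectured that they are contractible. For the closed cells themselves this is a theorem of Rietsch \& Williams \cite{RW}, proved by discrete Morse theory; Galashin, Karp \& Lam \cite{GKL} later showed that they are balls. Amplituhedra are known to be balls in several cases, including $m=1$ (Karp \& Williams \cite{KW}), $n-k-m\le2$ (Bloch \& Karp \cite{BK}) and $m=4$ (Lam \cite{LamBall}). These results on amplituhedra do not cover general maps $Z$ or lower-dimensional cells.

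\subsection{Main result}
We reprove the main theorem of Blagojevi\'c, Galashin, Pali\'c \& Ziegler.

\begin{theorem}[{\cite[Thm.\,1.3]{BGPZ}}]\label{thm:main}
Let $k\ge1$, $m\ge0$ and $n=k+m+1$. If $Z\colon\R^n\to\R^{k+m}$ has full rank and $\widetilde Z$ is well defined, then $\GP{e}$ is contractible for every positroid cell $e$ of $\nng{k}{n}$.
\end{theorem}

The rank condition is tacit in \cite{BGPZ}, where the proof of Lemma 2.1 starts from the kernel of $Z$ being a line. Without it, appending zero rows to $Z$ would turn the statement into Lam's conjecture for all Grassmann polytopes, which we do not claim.

As in \cite{BGPZ}, we show that $\bar e\to\GP{e}$ is a homotopy equivalence by looking at its fibers. There, each fiber is identified with a convex set of matrices by trivializing a $\operatorname{GL}_k^+$-bundle. Smale's theorem \cite{Smale} then gives a weak equivalence. To apply Whitehead's theorem \cite{Whitehead}, the image is shown to be semi-algebraic and hence triangulable. Finally, \cite{RW} is quoted.

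Our simplification is to work in the simplex $\Delta$, where all the fibers are convex \emph{in one and the same vector space}. Points of different fibers can then be averaged. This produces a homotopy inverse directly, and nothing needs to be known about the local structure of the image.

\begin{theorem}\label{thm:average}
Let $X\subseteq\R^N$ be a compact neighborhood retract, and let $f\colon X\to Y$ be a continuous surjection onto a metric space. If every fiber of $f$ is convex, then $f$ is a homotopy equivalence.
\end{theorem}

We claim no novelty for this statement: for finite-dimensional $Y$ it is a special case of Lacher's results on cell-like maps \cite{Lacher}. What matters here is that it has a short direct proof. The averaging in that proof is the device behind Dugundji's extension formula \cite{Dugundji} and Cellina's approximate selections \cite{Cellina}.

The next statement is a coordinate-free form of the rank-one computation in \cite[Lemma 2.1]{BGPZ}.

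\begin{theorem}\label{thm:fibers}
Under the hypotheses of Theorem \ref{thm:main}, every fiber of $\widetilde Z\colon\bar e\to\GP{e}$ is a convex subset of $\bigwedge^k\R^n$.
\end{theorem}

The last ingredient could be quoted, as it is in \cite{BGPZ}, and a reader content with that can stop after Section \ref{sec:fibers}. In Section \ref{sec:cells} we derive it from the same tools.

\begin{theorem}[Rietsch \& Williams {\cite[Thm.\,1.1]{RW}}]\label{thm:cells}
Every closed positroid cell is contractible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F2) and Theorem \ref{thm:fibers}, the continuous surjection $\widetilde Z\colon\bar e\to\GP{e}$ satisfies the hypotheses of Theorem \ref{thm:average}. So $\GP{e}$ is homotopy equivalent to $\bar e$, which is contractible by Theorem \ref{thm:cells}.
\end{proof}

\section{Proof of Theorem \ref{thm:average}}

Let $r\colon U\to X$ be a retraction of an open set $U\subseteq\R^N$, let $d$ be the metric of $Y$, and let $x_1,x_2,\dots$ be a dense sequence in $X$. For $y\in Y$ and $0<t\le1$ put
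\[
w_i(y,t)=2^{-i}\max\{0,\ t-d(f(x_i),y)\},
\qquad
s_t(y)=\frac{\sum_i w_i(y,t)\,x_i}{\sum_i w_i(y,t)}\in\R^N .
\]
Both series converge uniformly, and the denominator is positive because the points $f(x_i)$ are dense in $Y$. Thus $s_t(y)$ is continuous in $(y,t)$. We claim that
\begin{equation}\label{eq:limit}
y_\nu\to y\ \text{ and }\ t_\nu\to0
\qquad\Longrightarrow\qquad
\dist\big(s_{t_\nu}(y_\nu),\,f^{-1}(y)\big)\to0 .
\end{equation}
Let $C$ be the closed $\varepsilon$-neighborhood of $f^{-1}(y)$ in $\R^N$, which is convex. Since $X$ is compact, there is $\delta>0$ such that $C$ contains every $x\in X$ with $d(f(x),y)<\delta$. Once $t_\nu+d(y_\nu,y)<\delta$, all the points $x_i$ of positive weight lie in $C$, and so does their average $s_{t_\nu}(y_\nu)$. This proves \eqref{eq:limit}.

There is $\tau\in(0,1]$ such that $U$ contains the segment from $x$ to $s_t(f(x))$ for all $x\in X$ and $0<t\le\tau$. Otherwise there are counterexamples $(p_\nu,t_\nu)$ with $t_\nu\to0$ and, by compactness, $p_\nu\to p\in X$. By \eqref{eq:limit}, both ends of these segments approach the compact convex set $f^{-1}(f(p))\subseteq U$. Hence the segments eventually lie in $U$, a contradiction.

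Since $f$ is onto, we can now define $g_t=r\circ s_t\colon Y\to X$ for $0<t\le\tau$. The formula
\[
(x,\lambda)\longmapsto r\big((1-\lambda)x+\lambda\,s_\tau(f(x))\big),\qquad 0\le\lambda\le1,
\]
is a homotopy from $\id_X$ to $g_\tau\circ f$. The formula
\[
(y,t)\longmapsto
\begin{cases}
y, & t=0,\\
f(g_t(y)), & 0<t\le\tau,
\end{cases}
\]
is a homotopy from $\id_Y$ to $f\circ g_\tau$. Its continuity at $(y,0)$ follows from \eqref{eq:limit}, because $f\circ r$ is continuous on $U$ and has the constant value $y$ on the compact set $f^{-1}(y)$. \qed

\section{Proof of Theorem \ref{thm:fibers}}\label{sec:fibers}

The following lemma holds for all $n\ge k\ge1$ and every positroid cell $e$.

\begin{lemma}\label{lem:segment}
Let $\omega,\omega'\in\bar e$ satisfy $\dim([\omega]+[\omega'])\le k+1$. Then every point $\eta$ of the segment from $\omega$ to $\omega'$ lies in $\bar e$, and $[\eta]\subseteq[\omega]+[\omega']$.
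\end{lemma}

\begin{proof}
Let $\sigma$ be the wedge product of $k-1$ independent vectors of $[\omega]\cap[\omega']$, with $\sigma=1$ if $k=1$. Then $\omega=\sigma\wedge v$ and $\omega'=\sigma\wedge v'$ for some $v\in[\omega]$ and $v'\in[\omega']$. The vector
\[
\eta=(1-\lambda)\omega+\lambda\omega'=\sigma\wedge\big((1-\lambda)v+\lambda v'\big)
\]
lies in the convex set $\Delta_M$ and is decomposable, with all its factors in $[\omega]+[\omega']$. By (F1) it lies in $\bar e$.
\end{proof}

Now let $y\in\GP{e}$. The kernel of $Z$ is a line, so the subspace $W=Z^{-1}(y)\subseteq\R^n$ has dimension $k+1$. Since $\widetilde Z$ is well defined, the fiber over $y$ is $\{\omega\in\bar e:[\omega]\subseteq W\}$. This set is convex by Lemma \ref{lem:segment}. \qed

\section{Proof of Theorem \ref{thm:cells}}\label{sec:cells}

We use induction on the size of the support $M$ of $e$. If $|M|=1$, then $\bar e$ is a point. Otherwise choose an index $j$ that belongs to some but not all members of $M$. Write $\omega=\omega^0+\omega^1$, where $\omega^1$ collects the coordinates $\omega_I$ with $j\in I$, and let $h(\omega)$ be the sum of these coordinates. Put
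\[
O=\{\omega\in\bar e:0<h(\omega)<1\},\qquad
F=\{\omega\in\bar e:h(\omega)=\tfrac12\},\qquad
D=\{\omega\in\bar e:h(\omega)=0\}.
\]
Note that $e\subseteq O$. We show that $\bar e\simeq F\simeq D$.

Let $b$ be the $j$-th unit vector of $\R^n$ and $H=b^\perp$. For $\omega\in O$ the subspace $[\omega]$ is not contained in $H$. So $\omega=\sigma\wedge(v+b)$, where $v\in H$ and $\sigma$ is a multiple of the wedge product of a basis of $[\omega]\cap H$. Then
\begin{equation}\label{eq:split}
\omega^0=\sigma\wedge v,\qquad \omega^1=\sigma\wedge b .
\end{equation}
(The correspondence between $\omega$ and this pair is familiar from flag positroids; see for example \cite{RY}.) For $0\le t\le1$ define
\[
q(\omega,t)=\frac{1-t}{1-h(\omega)}\,\omega^0+\frac{t}{h(\omega)}\,\omega^1 .
\]
This vector lies in $\Delta_M$ and is decomposable by \eqref{eq:split}, so it lies in $\bar e$. It satisfies $h(q(\omega,t))=t$.

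The map $q(\cdot,\frac12)$ retracts $O$ onto $F$, and $O$ is open in $\bar e$. By (F2), the compact set $F$ is therefore a neighborhood retract, and so is $F\times[0,1]$. Consider the continuous map
\[
q\colon F\times[0,1]\longrightarrow\bar e .
\]
It takes $F\times(0,1)$ bijectively onto $O$, with inverse $\eta\mapsto(q(\eta,\frac12),h(\eta))$. Its image is compact and contains $e$, so it is onto.

The fibers over $O$ are points. If $h(\eta)=i\in\{0,1\}$, the fiber over $\eta$ is
\[
\{\omega\in\bar e: h(\omega)=\tfrac12,\ 2\omega^i=\eta\}\times\{i\}.
\]
By \eqref{eq:split}, for $i=0$ all these subspaces $[\omega]$ lie in the $(k+1)$-dimensional space $[\eta]+\R b$. For $i=1$ they all contain the $(k-1)$-dimensional space $[\eta]\cap H$. In either case Lemma \ref{lem:segment} applies to any two of them. The two equations on $\omega$ persist along segments, so the fiber is convex.

Since $q^{-1}(D)=F\times\{0\}$, the map $q(\cdot,0)\colon F\to D$ is also a surjection with convex fibers. Applying Theorem \ref{thm:average} to both maps gives
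\[
\bar e\ \simeq\ F\times[0,1]\ \simeq\ F\ \simeq\ D .
\]
For $\omega\in e$ the point $q(\omega,0)$ has support $M'=\{I\in M:j\notin I\}$. Thus $M'$ is the support of a positroid cell, and by (F1) the closure of that cell is $D$. Since $|M'|<|M|$, the space $D$ is contractible by induction. \qed

\begin{thebibliography}{99}

\bibitem{ARW} F. Ardila, F. Rinc\'on and L. Williams, \emph{Positively oriented matroids are realizable}, J. Eur. Math. Soc. \textbf{19} (2017), 815--833.

\bibitem{AHT} N. Arkani-Hamed and J. Trnka, \emph{The amplituhedron}, J. High Energy Phys. (2014), no.~10, article 030.

\bibitem{BGPZ} P. V. M. Blagojevi\'c, P. Galashin, N. Pali\'c and G. M. Ziegler, \emph{Some more amplituhedra are contractible}, Selecta Math. (N.S.) \textbf{25} (2019), article 8; arXiv:1806.00827.

\bibitem{BK} A. M. Bloch and S. N. Karp, \emph{Gradient flows, adjoint orbits, and the topology of totally nonnegative flag varieties}, Comm. Math. Phys. \textbf{398} (2023), 1213--1289.

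\bibitem{Cellina} A. Cellina, \emph{Approximation of set valued functions and fixed point theorems}, Ann. Mat. Pura Appl. \textbf{82} (1969), 17--24.

\bibitem{Dugundji} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{GKL} P. Galashin, S. N. Karp and T. Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. \textbf{35} (2022), 513--579.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KW} S. N. Karp and L. K. Williams, \emph{The $m=1$ amplituhedron and cyclic hyperplane arrangements}, Int. Math. Res. Not. (2019), no.~5, 1401--1462.

\bibitem{Lacher} R. C. Lacher, \emph{Cell-like mappings, I}, Pacific J. Math. \textbf{30} (1969), 717--731.

\bibitem{Lam} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, Int. Press, 2016, 51--152.

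\bibitem{LamBall} T. Lam, \emph{The amplituhedron is a ball}, preprint, 2026, arXiv:2612.04015.

\bibitem{Postnikov} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, preprint, 2006, arXiv:math/0609764.

\bibitem{PSW} A. Postnikov, D. Speyer and L. Williams, \emph{Matching polytopes, toric geometry, and the totally non-negative Grassmannian}, J. Algebraic Combin. \textbf{30} (2009), 173--191.

\bibitem{RW} K. Rietsch and L. Williams, \emph{Discrete Morse theory for totally non-negative flag varieties}, Adv. Math. \textbf{223} (2010), 1855--1884.

\bibitem{RY} W. Rizer and M. Yip, \emph{Flag positroid pipe dreams}, preprint, 2026, arXiv:2605.25405.

\bibitem{Smale} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\bibitem{Whitehead} J. H. C. Whitehead, \emph{Combinatorial homotopy. I}, Bull. Amer. Math. Soc. \textbf{55} (1949), 213--245.

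\end{thebibliography}

\end{document}
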